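# Traced Monads and Covers: A Short Proof of the Trace-Coherence Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric bimonad on a traced symmetric monoidal category is called traced when the traces of its algebra morphisms are algebra morphisms. Hasegawa and Lemay proved that for a symmetric Hopf monad this is equivalent to trace-coherence, an equation that does not refer to algebras. In this paper, we give a shorter, self-contained proof of their theorem. We introduce covers, which replace a trace over an algebra by an equal trace over a free algebra. Covers are defined by two equations, and for a Hopf monad the instances we need can be checked on free generators. This removes the long calculation with the inverse fusion operator from the original proof.

## 1 Introduction

A trace operator (Definition 2.1), in the sense of Joyal, Street, and Verity [6], turns a map $A\otimes X\to B\otimes X$ into a map $A\to B$ by closing $X$ into a loop. Depending on the category, this operation computes a partial trace of a matrix, closes a braid, or solves a recursive equation [3]. One way to obtain new traced categories is to lift a known trace operator to the algebras of a monad. Moerdijk [8] showed that the monads which lift the monoidal structure are those now called bimonads (Definition 3.3). A symmetric bimonad which also lifts the trace is a traced monad (Definition 3.5).

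Hopf monads (Definition 5.1), due to Bruguières and Virelizier [2] and in general form to Bruguières, Lack, and Virelizier [1], are the bimonads with invertible fusion operators. Hasegawa and Lemay [5, Theorem 4.6] proved that a symmetric Hopf monad is traced exactly when it satisfies an equation they call trace-coherence (Definition 5.2). To our knowledge, theirs is the only proof in the literature. The difficulty lies in one direction: trace-coherence concerns loops on free algebras $TX$, while a traced monad must handle loops on all algebras. They bridge this gap with a chain of twenty equalities, prepared by another of five. Besides routine steps, the chain uses the naturality of the inverse fusion operator, an identity relating that inverse to the monad multiplication, and an identity recovering the comonoidal structure from the fusion operator.

In this paper, we prove the same theorem (Theorem 5.4) without that calculation and without any of those three facts. The proof rests on two independent observations, each proved in a few lines. First, for any monad, a map with a loop on an algebra $X$ has a *cover* with a loop on $TX$, and every such cover has the same trace as the map (Lemma 4.2). Second, for a Hopf monad, an algebra morphism out of $TA\otimes TY$ is determined by its restriction to $A\otimes TY$ (Lemma 5.3). By the second observation, the extension of a cover to an algebra morphism is again a cover, and the difficult direction follows. We also give two small examples which explain the form of the definition of a cover (Section 6).

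Several ingredients come from earlier work. The easier direction of the theorem is proved as in [5]. The particular cover in Lemma 4.2(i) appears in the calculation of [5]. So does the manipulation behind Lemma 4.2(ii), although there it has to be carried across the inverse fusion operator. That manipulation is the classical split coequalizer argument from Beck's theorem [7, Sections VI.6 and VI.7], and Lemma 4.2(ii) can be read as a restricted form of the uniformity principle studied in [4]. Lemma 5.3 unpacks known properties of the fusion operator [1, Proposition 2.6], [5, Lemma 4.2], which we reprove. Our contribution is to describe covers by equations between algebra morphisms, so that freeness can replace the calculation. In particular, we do not use the theorem that $T(A\otimes X)\cong TA\otimes X$ for every algebra $X$ [1, Theorem 2.15], which would only move the passage from free algebras to arbitrary ones into a citation.

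We state the theorem in the symmetric setting of [5]. No strictness, limits, or colimits are assumed. The symmetry never enters the proof, so it applies unchanged in the balanced setting, where the theorem also holds, as noted in [5].

## 2 Traced Symmetric Monoidal Categories

This background section fixes notation and records the two trace axioms that we use. Throughout the paper, $\mathbb X$ is a traced symmetric monoidal category. We drop the subscripts of identity maps when the types determine them.

**Definition 2.1** [6, 3] A **traced symmetric monoidal category** is a symmetric monoidal category $\mathbb X$, with product $\otimes$, unit $I$, and symmetry $\sigma$, together with functions
$$\mathsf{Tr}^X:\mathbb X(A\otimes X,B\otimes X)\to\mathbb X(A,B)$$
satisfying the following axioms.

**[Tightening]** For $f:A\otimes X\to B\otimes X$, $p:A'\to A$, and $q:B\to B'$:
$$\mathsf{Tr}^X\big(f\circ(p\otimes 1)\big)=\mathsf{Tr}^X(f)\circ p,\qquad \mathsf{Tr}^X\big((q\otimes 1)\circ f\big)=q\circ\mathsf{Tr}^X(f).$$

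**[Sliding]** For $k:A\otimes X\to B\otimes Y$ and $p:Y\to X$:
$$\mathsf{Tr}^Y\big(k\circ(1\otimes p)\big)=\mathsf{Tr}^X\big((1\otimes p)\circ k\big).$$

The definition also includes **[Vanishing]**, **[Superposing]**, and **[Yanking]**. These play no role below, and are written out in [5, Definition 2.2].

## 3 Traced Monads

In this section, we recall the standard material needed to define traced monads.

**Definition 3.1** [7, Chapter VI] A **monad** on $\mathbb X$ is a functor $T:\mathbb X\to\mathbb X$ with natural transformations $\mu_A:TTA\to TA$ and $\eta_A:A\to TA$ such that
$$\mu_A\circ T\eta_A=1=\mu_A\circ\eta_{TA},\qquad \mu_A\circ T\mu_A=\mu_A\circ\mu_{TA}.$$
An **algebra** is a pair $(X,x)$ with $x:TX\to X$ such that
$$x\circ\eta_X=1,\qquad x\circ\mu_X=x\circ Tx. \tag{1}$$
An **algebra morphism** $p:(A,a)\to(B,b)$ is a map $p:A\to B$ with $p\circ a=b\circ Tp$.

We always regard $TA$ as the **free algebra** $(TA,\mu_A)$. Every map of the form $Tp$ is an algebra morphism, by naturality of $\mu$. By (1), so is every structure map $x:TX\to X$, and in particular $\mu_X$. Composites and inverses of algebra morphisms are algebra morphisms.

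**Lemma 3.2** *An algebra morphism $u:TA\to(C,c)$ is determined by $u\circ\eta_A$.*

*Proof.* We have $u=u\circ\mu_A\circ T\eta_A=c\circ T(u\circ\eta_A)$. ∎

**Definition 3.3** [8] A **bimonad** on $\mathbb X$ is a monad $T$ with a comonoidal structure, that is, a coassociative natural transformation $m_{A,B}:T(A\otimes B)\to TA\otimes TB$ with counit $m_I:TI\to I$, such that
$$m_{A,B}\circ\mu_{A\otimes B}=(\mu_A\otimes\mu_B)\circ m_{TA,TB}\circ Tm_{A,B}, \tag{2}$$
$$m_{A,B}\circ\eta_{A\otimes B}=\eta_A\otimes\eta_B, \tag{3}$$
and $(I,m_I)$ is an algebra. It is **symmetric** if $m_{B,A}\circ T\sigma_{A,B}=\sigma_{TA,TB}\circ m_{A,B}$.

**Proposition 3.4** [8] *Let $T$ be a bimonad. If $(A,a)$ and $(B,b)$ are algebras, then so is $A\otimes B$ with structure map $(a\otimes b)\circ m_{A,B}$. If $p$ and $q$ are algebra morphisms, then so is $p\otimes q$.*

The algebra laws follow from (1)–(3) and the naturality of $m$, and the statement about morphisms follows from the naturality of $m$ alone. A tensor product of algebras will always carry this structure.

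**Definition 3.5** [5, Definition 3.7] A symmetric bimonad is a **traced monad** if, for all algebras $(A,a)$, $(B,b)$, $(X,x)$ and every algebra morphism $f:A\otimes X\to B\otimes X$, the map $\mathsf{Tr}^X(f):A\to B$ is an algebra morphism.

## 4 Covers

In this section, we introduce our tool for moving a loop from an algebra to a free algebra. Here $T$ is any monad on $\mathbb X$, $(X,x)$ is an algebra, and $A$ and $B$ are arbitrary objects.

**Definition 4.1** A map $g:A\otimes TX\to B\otimes TX$ **covers** a map $f:A\otimes X\to B\otimes X$ if:

**[C.1]** $(1\otimes x)\circ g=f\circ(1\otimes x)$, as maps $A\otimes TX\to B\otimes X$;

**[C.2]** $g\circ(1\otimes\mu_X)=g\circ(1\otimes Tx)$, as maps $A\otimes TTX\to B\otimes TX$.

The maps $x$, $\mu_X$, and $Tx$ in these equations are all algebra morphisms. The unit $\eta_X$, which in general is not one, does not occur.

**Lemma 4.2** *Let $f:A\otimes X\to B\otimes X$ be any map. Then:*

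*(i) $f$ has a cover;*

*(ii) every cover $g$ of $f$ satisfies $\mathsf{Tr}^{TX}(g)=\mathsf{Tr}^X(f)$.*

*Proof.* (i) Take $(1\otimes\eta_X)\circ f\circ(1\otimes x)$. The two algebra laws (1) give [C.1] and [C.2], respectively.

(ii) Precompose [C.2] with $1\otimes\eta_{TX}$. Since $\mu_X\circ\eta_{TX}=1$ and $Tx\circ\eta_{TX}=\eta_X\circ x$, this gives $g=g\circ(1\otimes\eta_X)\circ(1\otimes x)$. Therefore
$$\mathsf{Tr}^{TX}(g)=\mathsf{Tr}^X\big((1\otimes x)\circ g\circ(1\otimes\eta_X)\big)=\mathsf{Tr}^X(f),$$
where the first equality is [Sliding], and the second follows from [C.1] and $x\circ\eta_X=1$. ∎

## 5 Trace-Coherent Hopf Monads

In this section, we recall Hopf monads and trace-coherence, and then prove the theorem. Only the left fusion operator is used.

**Definition 5.1** [1, Sections 2.6 and 2.7] The **left fusion operator** of a bimonad $T$ is
$$\mathsf h_{A,Y}:=(1\otimes\mu_Y)\circ m_{A,TY}:T(A\otimes TY)\to TA\otimes TY,$$
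and its **right fusion operator** is $(\mu_A\otimes 1)\circ m_{TA,Y}$. A **(symmetric) Hopf monad** is a (symmetric) bimonad for which both are invertible for all $A$ and $Y$.

For a Hopf monad $T$ and a map $g:A\otimes TX\to B\otimes TX$, we write
$$\widehat g:=\mathsf h_{B,X}\circ Tg\circ\mathsf h_{A,X}^{-1}:TA\otimes TX\to TB\otimes TX.$$

**Definition 5.2** [5, Definition 4.5] A symmetric Hopf monad is **trace-coherent** if, for all objects $A,B,X$ and every map $g:A\otimes TX\to B\otimes TX$,
$$T\big(\mathsf{Tr}^{TX}(g)\big)=\mathsf{Tr}^{TX}(\widehat g). \tag{4}$$

By the **restriction** of a map $u:TA\otimes Z\to C$ we mean the map $u\circ(\eta_A\otimes 1):A\otimes Z\to C$. The next lemma contains everything we need about fusion operators.

**Lemma 5.3** *Let $T$ be a Hopf monad. Then:*

*(i) an algebra morphism $u:TA\otimes TY\to(C,c)$ is determined by its restriction;*

*(ii) for every map $g:A\otimes TX\to B\otimes TX$, the map $\widehat g$ is an algebra morphism with restriction $(\eta_B\otimes 1)\circ g$.*

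*Proof.* Equation (2) says that $m_{A,TY}$ is an algebra morphism. So is $1\otimes\mu_Y$, and hence $\mathsf h_{A,Y}$ is an isomorphism of algebras. By (3) and $\mu_Y\circ\eta_{TY}=1$,
$$\mathsf h_{A,Y}\circ\eta_{A\otimes TY}=\eta_A\otimes 1. \tag{5}$$

(i) By (5) and Lemma 3.2, the restriction of $u$ determines $u\circ\mathsf h_{A,Y}$, and hence $u$.

(ii) The map $\widehat g$ is a composite of three algebra morphisms. By (5) and the naturality of $\eta$,
$$\widehat g\circ(\eta_A\otimes 1)=\mathsf h_{B,X}\circ Tg\circ\eta_{A\otimes TX}=\mathsf h_{B,X}\circ\eta_{B\otimes TX}\circ g=(\eta_B\otimes 1)\circ g.\qquad∎$$

**Theorem 5.4** (Hasegawa and Lemay [5, Theorem 4.6]) *A symmetric Hopf monad $T$ on a traced symmetric monoidal category is a traced monad if and only if it is trace-coherent.*

*Proof.* $\Leftarrow$: Assume that $T$ is trace-coherent. Take algebras $(A,a)$, $(B,b)$, $(X,x)$ and an algebra morphism $f:A\otimes X\to B\otimes X$. Choose a cover $g$ of $f$ by Lemma 4.2(i), and put
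$$\begin{aligned}
f'&:=f\circ(a\otimes 1):TA\otimes X\to B\otimes X,\\
g'&:=(b\otimes 1)\circ\widehat g:TA\otimes TX\to B\otimes TX.
\end{aligned}$$
By (1) and Lemma 5.3(ii), these are algebra morphisms whose restrictions are $f$ and $g$, respectively.

We claim that $g'$ covers $f'$, that is,
$$(1\otimes x)\circ g'=f'\circ(1\otimes x),\qquad g'\circ(1\otimes\mu_X)=g'\circ(1\otimes Tx).$$
These are equations between algebra morphisms out of $TA\otimes TX$ and $TA\otimes TTX$. By Lemma 5.3(i), with $Y=X$ and $Y=TX$, it suffices to check their restrictions. By the functoriality of $\otimes$, the restricted equations are exactly [C.1] and [C.2] for $g$ and $f$, so the claim holds. Therefore:
$$\begin{aligned}
b\circ T\big(\mathsf{Tr}^X(f)\big)&=b\circ T\big(\mathsf{Tr}^{TX}(g)\big)&&\text{(Lemma 4.2(ii))}\\
&=b\circ\mathsf{Tr}^{TX}(\widehat g)&&\text{(trace-coherence)}\\
&=\mathsf{Tr}^{TX}(g')&&\text{([Tightening])}\\
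&=\mathsf{Tr}^X(f')&&\text{(Lemma 4.2(ii))}\\
&=\mathsf{Tr}^X(f)\circ a&&\text{([Tightening])}.
\end{aligned}$$
Thus $\mathsf{Tr}^X(f)$ is an algebra morphism, and $T$ is a traced monad.

$\Rightarrow$: Assume that $T$ is a traced monad, and take any map $g:A\otimes TX\to B\otimes TX$. By Lemma 5.3(ii), $\widehat g$ is an algebra morphism, so both sides of (4) are algebra morphisms $TA\to TB$. By [Tightening], Lemma 5.3(ii), and the naturality of $\eta$,
$$\mathsf{Tr}^{TX}(\widehat g)\circ\eta_A=\mathsf{Tr}^{TX}\big((\eta_B\otimes 1)\circ g\big)=\eta_B\circ\mathsf{Tr}^{TX}(g)=T\big(\mathsf{Tr}^{TX}(g)\big)\circ\eta_A.$$
Lemma 3.2 now gives (4). ∎

## 6 Separating Examples

In this section, we show that the notion of a cover can be neither weakened to [C.1] nor narrowed to the formula in Lemma 4.2(i). The proof above does not depend on these examples.

Let $\mathbb X$ be the category of finite-dimensional rational vector spaces with the usual partial trace, and let $G$ be a nontrivial finite group with identity $e$. Then $T=\mathbb Q[G]\otimes -$ is a symmetric Hopf monad whose algebras are the representations of $G$ (see [1, Example 2.10]). Let $A=B=X=\mathbb Q$ be the trivial representation, and let $f$ be the identity. We suppress tensor factors of $\mathbb Q$, so that $TX=\mathbb Q[G]$ and $x(\gamma)=1$ for all $\gamma\in G$.

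Our first example separates covers from maps satisfying only [C.1], which is the usual hypothesis of uniformity [4].

**Example 6.1** The identity of $\mathbb Q[G]$ satisfies [C.1] with respect to $f$, and it is even an algebra morphism. Its trace is $|G|$, whereas the trace of $f$ is $1$. So Lemma 4.2(ii) fails without [C.2].

Our second example shows why Lemma 4.2(ii) is stated for every cover.

**Example 6.2** The cover of $f$ given by Lemma 4.2(i) is $g(\delta)=e$ for $\delta\in G$. The fusion operator is $\gamma\otimes\delta\mapsto\gamma\otimes\gamma\delta$, so in the proof of Theorem 5.4 we obtain
$$\widehat g(\gamma\otimes\delta)=\gamma\otimes\gamma,\qquad g'(\gamma\otimes\delta)=\gamma,\qquad f'(\gamma)=1.$$
On the other hand, the cover of $f'$ given by Lemma 4.2(i) is $\gamma\otimes\delta\mapsto e$, which differs from $g'$. Thus passing from $(f,g)$ to $(f',g')$ preserves the equations [C.1] and [C.2], but not the explicit formula.
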